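\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Bnd}{\mathbf{Bnd}}
\newcommand{\Quot}{\mathbf{Quot}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\FSym}{\mathbf{FSym}}
\newcommand{\Alt}{\mathbf{Alt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Lattices of $\mu$-boundaries]{Lattices of $\mu$-boundaries,\\ universality, and entropy}
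\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\mu$-boundaries of a random walk on a group form a lattice, on which Furstenberg entropy is strictly increasing. Dodds and Furman asked what this structure can look like, and found Boolean cubes in it for free groups and surface groups.

For these groups, and every generating measure with finite first moment, we determine all countable intervals of the lattice up to isomorphism: they are exactly the countable dually algebraic lattices. Every finite lattice is the lattice of all quotients of some $\mu$-boundary. We also prove that Furstenberg entropy is always submodular, and that for suitable finitely supported $\mu$ it realizes any interior point of the cone of Shannon entropy functions.

The examples come from a factor theorem that identifies the quotients of a space of lamp configurations with the subgroups of the lamp group.
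\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Consider a countable group $\Gamma$ with a probability measure $\mu$ that is \textit{generating}, meaning that its support generates $\Gamma$ as a semigroup. The behaviour of the $\mu$-random walk at infinity is recorded by the Poisson boundary, whose measurable $\Gamma$-equivariant quotients are the \textit{$\mu$-boundaries}. Ordered by factor maps, they form a complete lattice $\Bnd(\Gamma,\mu)$. Unless we say otherwise, $\mu$ has finite Shannon entropy $H(\mu)$. The Furstenberg entropy
\[
 h_\mu(B,\nu)=\sum_{g}\mu(g)\int_B-\log\frac{\dd g^{-1}\nu}{\dd\nu}\dd\nu
\]
is then finite and strictly increasing on $\Bnd(\Gamma,\mu)$. For $B'\le B$ we write $[B',B]$ for the \textit{interval} of all boundaries between $B'$ and $B$. Thus $\Quot(B)=[\{*\},B]$ is the lattice of all quotients of $B$.

Much of the literature concerns the set of values of $h_\mu$. See Bowen \cite{Bo} for stationary actions, and \cite{TZ,BHO,Do,BO} for boundaries. Dodds and Furman \cite{DF} raised a finer question.

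\begin{problem}
Which lattices, carrying which entropy functions, arise from $\Bnd(\Gamma,\mu)$?
\end{problem}

To identify an interval one must rule out all unexpected measurable quotients, and few theorems do this.

\begin{example}
By the Factor Theorem of Margulis \cite{Ma}, the quotients of the Furstenberg boundary under a higher rank lattice form a cube $\{0,1\}^r$. Bj\"orklund, Hartman and Oppelmayer \cite{BHO} found random walks with only two boundaries, and analysed their products using the Factor Theorem of Bader and Shalom \cite{BS}. For free groups of rank at least $5$ and surface groups of genus at least $3$, and for $\mu$ with an exponential moment, \cite{DF} constructs boundaries $B$ such that $\Quot(B)$ is a cube of any given dimension, with additive entropy. All these lattices are Boolean.
\end{example}

\subsection{Main results}

An element $a$ of a complete lattice is \textit{co-compact} if every family with meet $\le a$ has a finite subfamily with meet $\le a$. A lattice is \textit{dually algebraic} if it is complete and each element is a meet of co-compact ones. Finite lattices have this property.

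\begin{mthm}\label{T:intervals}
Let $\Gamma$ be a finitely generated group that maps onto $F_2$, for instance $F_n$ with $n\ge2$ or $\pi_1(\Sigma_g)$ with $g\ge 2$. Let $\mu$ be any generating measure on $\Gamma$ with finite first moment.
\begin{enumerate}
\item A countable lattice is isomorphic to an interval of $\Bnd(\Gamma,\mu)$ if and only if it is dually algebraic.
\item Every finite lattice with more than one element is isomorphic to $\Quot(B)$ for continuum many $\mu$-boundaries $B$.
\end{enumerate}
\end{mthm}

In particular $\Bnd(\Gamma,\mu)$ contains pentagons. A strictly increasing function on a pentagon cannot satisfy the inclusion/exclusion formula that holds on the cubes of \cite{DF}, so that formula fails for every such $\mu$. One half of it holds for all groups, and it is the source of the restriction in part (1).

\begin{mthm}\label{T:submodular}
Let $\mu$ be a generating measure of finite entropy on a countable group. Any two $\mu$-boundaries satisfy
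\[
 h_\mu(B_1\vee B_2)+h_\mu(B_1\wedge B_2)\le h_\mu(B_1)+h_\mu(B_2).
\]
\end{mthm}

Tamuz and Zheng \cite{TZ} bound the entropy of a join with the Poisson boundary of a quotient group. We know of no reference for the general inequality.

We turn to the converse. Let $L$ be a finite lattice with least element $0$. A function $f$ on $L$ is \textit{entropic} if $f(a)=H(Y_a)$ for finitely valued random variables $(Y_a)_{a\in L}$, where $Y_0$ is constant and $Y_{a\vee b}$ generates the same partition as $(Y_a,Y_b)$. Let $\calE(L)\subset\bbR^{L\setminus\{0\}}$ be the closure of the set of positive multiples of entropic functions. This is a convex cone. It has non-empty interior, since it contains the linearly independent indicators of the sets $\{a:a\not\le b\}$, for $b\ne\max L$.

\begin{mthm}\label{T:entropy}
Let $\Gamma$ be as in Theorem~\ref{T:intervals}, let $L$ be a finite lattice with more than one element, and let $f$ be an interior point of $\calE(L)$. There are a symmetric, finitely supported, generating measure $\mu$ on $\Gamma$, a $\mu$-boundary $B$, and an isomorphism $a\mapsto B_a$ from $L$ onto $\Quot(B)$ such that
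\[
 h_\mu(B_a)=f(a)\qquad(a\in L).
\]
\end{mthm}

For $L=\{0,1\}^3$ the cone $\calE(L)$ consists of all non-decreasing submodular functions vanishing at $0$ \cite{ZY1}. In this case Theorems~\ref{T:submodular} and~\ref{T:entropy} determine the possible entropy functions, apart from the boundary of the cone. For larger cubes Shannon entropy obeys further inequalities \cite{ZY2}, and we do not know whether $h_\mu$ obeys them too.

If infinite entropy is allowed, one can prescribe the whole lattice.

\begin{mthm}\label{T:whole}
Every dually algebraic lattice with countably many co-compact elements, and so every finite lattice, is isomorphic to $\Bnd(\Gamma,\mu)$ for some countable amenable group $\Gamma$ and some generating measure $\mu$, possibly with $H(\mu)=\infty$.
\end{mthm}

Whether one can take $H(\mu)<\infty$ here remains open. Two features of \cite{DF} are not recovered: our boundaries are not essentially free, and in Theorem~\ref{T:entropy} the measure depends on $f$.

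\subsection{Our approach}

Place lamps with values in a countable group $G$ on $\bbZ^3$. Enlarge the usual lamplighter group by allowing finitely many lamps to be permuted. The limit configuration of the lamps is a boundary, and Theorem~\ref{T:factor} says that its quotients are exactly its reductions modulo the subgroups of $G$.

As in \cite{Ma,BS}, the proof contracts the boundary to a typical point while keeping part of the information. A single transposition lets us keep one lamp, so no regularity of the stationary measure is needed. An entropy estimate then shows that a quotient carries no further information at infinity. It uses coarse trajectories, as in the work of Frisch and Silva \cite{FS}. For Poisson boundaries of related groups see also \cite{Er,LP,Si}.

It remains to choose $G$. T\r{u}ma \cite{Tu} proved that every algebraic lattice is an interval in a subgroup lattice. We need a version in which $G$ is finitely generated and contains a given configuration of subgroups. We prove it in Section~\ref{S:groups}, using group valuations in the manner of Repnitski\u{\i} and T\r{u}ma \cite{Re,RT}.

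\section{Notation and preliminary facts}

\subsection{Boundaries as random variables}
Let $X_1,X_2,\dots$ be independent with law $\mu$. Put $w_n=X_1\cdots X_n$ and $X_1^n=(X_1,\dots,X_n)$. A $\mu$-boundary $(B,\nu)$ is the same as a standard Borel $\Gamma$-space with a $B$-valued function $\xi=\xi(X_1,X_2,\dots)$ of law $\nu$ such that, almost surely,
\[
 \xi=w_n\xi_n,\qquad\text{where }\ \xi_n=\xi(X_{n+1},X_{n+2},\dots).
\]
One boundary is below another if its variable is a function of the other's. A join is given by the pair of variables. The measure $\nu$ is quasi-invariant and ergodic. If $F$ is a bounded measurable function on $B$, then martingale convergence for $F$ and $|F|^2$ shows that, for almost every path,
\begin{equation}\label{e:zoom}
 F(w_n\,\cdot\,)\longrightarrow F(\xi)\qquad\text{in $\nu$-measure.}
\end{equation}
If $\rho:\Gamma\to W$ is onto, a $\rho_*\mu$-boundary of $W$ is a $\mu$-boundary of $\Gamma$, with the same quotients and the same entropy.

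\subsection{Entropy}
Write $I(\,\cdot\,;\,\cdot\,)$ for mutual information. Given $X_1=g$, the law of $\xi$ is $g\nu$. Together with the chain rule this gives
\begin{equation}\label{e:info}
 h_\mu(B)=I(X_1;\xi),\qquad n\,h_\mu(B)=I(X_1^n;\xi).
\end{equation}
Since $h_\mu(B)=H(\mu)-H(X_1\mid\xi)$, entropy is continuous along increasing and decreasing sequences of boundaries. For strict monotonicity see \cite{Ka} or \cite[\S2.3]{DF}.

\subsection{Ideals and valuations}
Let $S$ be a join-semilattice with least element $0$. Its \textit{ideals} are the non-empty subsets that are downward closed and closed under joins. They form a lattice $\Id(S)$. A dually algebraic lattice is anti-isomorphic to $\Id(S)$, where $S$ is its set of co-compact elements with the order reversed.

An \textit{$S$-valuation} on a group $G$ is a map $\delta:G\to S$ such that each set $\{\delta\le a\}$ is a subgroup. Equivalently, $\delta(e)=0$, $\delta(g^{-1})=\delta(g)$ and $\delta(gg')\le\delta(g)\vee\delta(g')$.

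\section{Submodularity of entropy}

The idea is to start the two boundaries from conditionally independent points. This gives the inequality at once, and the walk eventually forgets how the starting points were coupled.

\begin{proof}[Proof of Theorem~\ref{T:submodular}]
Put $B_0=B_1\wedge B_2$ and $h_i=h_\mu(B_i)$, and let $\xi^i$ be the variable of $B_i$. Choose $(\alpha,\beta)\in B_1\times B_2$ independently of the walk, according to the relatively independent joining over $B_0$. Let $\zeta\in B_0$ be the common image of $\alpha$ and $\beta$.

The pair $(X_1^n,w_n\alpha)$ has the law of $(X_1^n,\xi^1)$, and similarly for $\beta$ and $\zeta$. Also $w_n\alpha$ and $w_n\beta$ are independent given $(X_1^n,w_n\zeta)$. Hence
\[
\begin{split}
 I(X_1^n;w_n\beta\mid w_n\alpha)&\le I(X_1^n,w_n\alpha;\,w_n\beta\mid w_n\zeta)\\
 &=I(X_1^n;w_n\beta\mid w_n\zeta)=n(h_2-h_0).
\end{split}
\]
Set $c_k=I(X_1;w_k\alpha,w_k\beta)$. Since $I(X_j;w_n\alpha,w_n\beta\mid X_1^{j-1})=c_{n-j+1}$, the chain rule gives
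\begin{equation}\label{e:cesaro}
 c_1+\dots+c_n=I(X_1^n;w_n\alpha,w_n\beta)\le n(h_1+h_2-h_0).
\end{equation}

Let $F_0,F_1,F_2$ be finitely valued measurable functions on $\Gamma,B_1,B_2$. By \eqref{e:zoom}, the equalities $F_1(w_k\alpha)=F_1(\xi^1)$ and $F_2(w_k\beta)=F_2(\xi^2)$ hold with probability tending to $1$. Therefore
\[
 \liminf_k c_k\ge I\big(F_0(X_1);F_1(\xi^1),F_2(\xi^2)\big).
\]
The supremum of the right side over $F_0,F_1,F_2$ is $h_\mu(B_1\vee B_2)$. Now divide \eqref{e:cesaro} by $n$ and let $n\to\infty$.
\end{proof}

Put $h(B|C)=h_\mu(B\vee C)-h_\mu(C)$. In analogy with the Rokhlin metric, put $\dist(B,C)=h(B|C)+h(C|B)$.

\begin{prop}\label{P:necessary}
Every interval of $\Bnd(\Gamma,\mu)$ is a complete metric space for $\dist$. Every countable interval is dually algebraic.
\end{prop}

\begin{proof}
Theorem~\ref{T:submodular}, applied to $B\vee C$ and $C'$, gives
\begin{equation}\label{e:cond}
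 h(B|C')\le h(B|C)\qquad(C\le C').
\end{equation}
So $h(A|C)\le h(B|C)+h(A|B\vee C)\le h(B|C)+h(A|B)$. By this and strict monotonicity, $\dist$ is a metric.

Suppose that $\sum\dist(B_n,B_{n+1})<\infty$. Put $C_n=\bigvee_{m\ge n}B_m$ and $C=\bigwedge_nC_n$. By \eqref{e:cond} and monotone continuity,
\[
 \dist(C_n,B_n)\le\sum_{m\ge n}h(B_{m+1}|B_m)\to0,\qquad \dist(C_n,C)\to0 .
\]
Thus $B_n\to C$, and $C$ lies in any interval containing all the $B_n$. This proves completeness.

Let $[B',B'']$ be countable and let $B$ belong to it. By Baire's theorem the isolated points of $[B,B'']$ are dense in $[B,B'']$. Let $A$ be one of them. If $D_n\in[B',B'']$ decreases to $D\le A$, then
\[
 \dist(A\vee D_n,A)=h(D_n|A)\le h(D_n|D)\to0,
\]
so $D_n\le A$ for large $n$. Every family in $[B',B'']$ is countable, so $A$ is co-compact in $[B',B'']$. Finally $B$ is a limit of such points $A\ge B$. Their meet has entropy $h_\mu(B)$, and hence equals $B$.
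\end{proof}

\section{A Factor Theorem for lamp configurations}

\subsection{The groups $W(G)$}
Let $Q$ be the group of permutations of $\bbZ^3$ generated by the translations and by the cyclic permutation $y$ of the coordinates. Let $\widetilde Q$ be the group of permutations that agree with an element of $Q$ off a finite set. For a countable group $G$ put
\[
 W=W(G)=\Big(\bigoplus_{\bbZ^3}G\Big)\rtimes\widetilde Q,
\]
and let $q:W\to Q$ be the natural homomorphism. The group $W$ acts on $\bbZ^3$ through $\widetilde Q$, and on $\Omega=G^{\bbZ^3}$ by
\[
 (w\eta)(i)=c(w,i)\,\eta(w^{-1}i).
\]
Here $c(w,\cdot)$ is the lamp part of $w$, and $c(ww',i)=c(w,i)\,c(w',w^{-1}i)$. The finite sets
\[
 D(w)=\{i:\ c(w,i)\neq e\ \text{ or }\ w^{-1}i\ne q(w)^{-1}i\}
\]
satisfy $D(ww')\subset D(w)\cup q(w)D(w')$.

Fix word lengths on $Q$ and on some finitely generated group containing $G$. Then
\[
 \|w\|=|q(w)|+\#D(w)+\sum_i|c(w,i)|
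\]
is subadditive. Call a probability measure $\mu$ on $W$ \textit{admissible} if $H(\mu)<\infty$, $\bbE\|X_1\|<\infty$, and the semigroup generated by its support contains all translations. In this section $\mu$ is admissible, and $q_n=q(w_n)$.

\subsection{Convergence of the lamps}
The sequence $w_n^{-1}i$ is a Markov chain on $\bbZ^3$. Denote its transition operator by $P$ and its Green function by $\calG=\sum_{n\ge0}P^n$.

\begin{lemma}\label{L:green}
There is a constant $M$ such that, for all $i,j$ and $n\ge1$,
\[
 \|\calG(\cdot,j)\|_6\le M,\qquad \sum_{m\ge n}P^m(i,j)\le M\,(M/n)^{1/6}.
\]
One $M$ serves for all $\mu$ giving mass at least $1/24$ to each unit translation.
\end{lemma}

\begin{proof}
For real $u\in\ell^2(\bbZ^3)$ we have $\langle u-Pu,u\rangle=\frac12\sum_w\mu(w)\|u-wu\|_2^2$. Each unit translation is a product of elements of the support of $\mu$. So the Sobolev inequality on $\bbZ^3$ yields $\|u\|_6^2\le M\langle u-Pu,u\rangle$, with $M$ uniform as stated. For $u=\sum_ns^nP^n\mathbf 1_{\{j\}}$ and $0<s<1$ we get
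\[
 \frac sM\|u\|_6^2\le\langle u-sPu,u\rangle=u(j)\le\|u\|_6 .
\]
Letting $s\to1$ proves the first bound.

The sum in the second bound equals $\sum_kP^n(i,k)\calG(k,j)$ and is non-increasing in $n$. It is therefore at most $\sum_kp(k)\calG(k,j)$, where $p=\frac1n\sum_{m<n}P^m(i,\cdot)$. The probability vector $p$ is bounded by $M/n$, so $\|p\|_{6/5}\le(M/n)^{1/6}$. Apply H\"older's inequality.
\end{proof}

In particular $w_n^{-1}i\to\infty$ almost surely. The same holds for $q_n^{-1}i$, because $q_*\mu$ is admissible.

The lamp $c(w_n,i)$ is the ordered product of the elements $c(X_k,w_{k-1}^{-1}i)$, $k\le n$. The expected sum of their lengths over all $k\ge1$ is
\[
 \ell(i)=\sum_j\calG(i,j)\,\bbE|c(X_1,j)| .
\]
By Lemma~\ref{L:green} and dominated convergence, $\ell$ is bounded and vanishes at infinity. So $c(w_n,i)$ is eventually constant. Its limit $\xi(i)$ defines $\xi\in\Omega$, with $\xi=w_n\xi_n$ and $\bbE|\xi(i)|\le\ell(i)$. Let $\nu$ be the law of $\xi$.

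Put $\kappa(i)=H(\xi(i))$. Gibbs' inequality gives $\kappa(i)\le t\ell(i)+\log\sum_{g\in G}e^{-t|g|}$ for all large $t$, and the last term tends to $0$ as $t\to\infty$. Hence
\begin{equation}\label{e:sparse}
 \sup\kappa<\infty,\qquad \kappa(i)\to0\ \text{ and }\ \bbP(\xi(i)\ne e)\to0\quad(i\to\infty).
\end{equation}

For a subgroup $K\le G$, a bar will denote the equivariant map $\Omega\to(G/K)^{\bbZ^3}$. Let $B_K$ be $(G/K)^{\bbZ^3}$ with the law of $\bar\xi$. If $\mu$ is generating, $B_K$ is a $\mu$-boundary. Otherwise we define $h_\mu(B_K)$ by \eqref{e:info}, whose two formulas remain equivalent.

\begin{theorem}[Factor Theorem]\label{T:factor}
Let $G$ be a countable group and $\mu$ an admissible generating measure on $W(G)$. Then $K\mapsto B_K$ is an anti-isomorphism from the lattice of subgroups of $G$ onto $\Quot(\Omega,\nu)$.
\end{theorem}

\subsection{An entropy formula}
Fix $K$ and write $\eta=\xi_n$. This configuration has law $\nu$ and is independent of $X_1^n$. Given $\eta$, the pair $(q_n,\bar\xi)=(q_n,w_n\bar\eta)$ is a function of $X_1^n$. Put
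\[
 a_n(K)=H(q_n,w_n\bar\eta\mid\eta)=I(X_1^n;\eta,q_n,\bar\xi).
\]

\begin{prop}\label{P:formula}
For admissible $\mu$ one has $h_\mu(B_K)=\inf_na_n(K)/n$.
\end{prop}

\begin{proof}
Conditioning on $\bar\eta$ in place of $\eta$ does not change $a_n(K)$. So by \eqref{e:info},
\[
 a_n(K)=n\,h_\mu(B_K)+I(X_1^n;\bar\eta,q_n\mid\bar\xi).
\]
We must make the last term an arbitrarily small multiple of $n$.

Fix $T$, let $n=mT$, and put $Y_j=X_{(j-1)T+1}\cdots X_{jT}$. Choose a finite set $D_0\subset\bbZ^3$ so large that $V_j=D_0\cup D(Y_j)$ has entropy at most $1$. This is possible because $H(Y_j)<\infty$, and $V_j$ can be made constant on any finite set of values of $Y_j$. The variable $Z=(q(Y_j),V_j)_{j\le m}$ has entropy at most $m(H(q_T)+1)$. It determines $q_n$ and the set
\[
 U=\bigcup_{j\le m}q(Y_j\cdots Y_m)^{-1}V_j\ \supset\ q_n^{-1}D(w_n).
\]
For $i\notin U$ we have $\eta(i)=\xi(q_ni)$. Thus $(\bar\eta,q_n)$ is a function of $\bar\xi$, $Z$ and $\eta|_U$. Since $Z$ is independent of $\eta$,
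\[
\begin{split}
 I(X_1^n;\bar\eta,q_n\mid\bar\xi)&\le H(Z)+\bbE\sum_{i\in U}\kappa(i)\\
 &\le m(H(q_T)+1)+\sum_{k=1}^m\bbE\sum_{v\in V_1}\kappa(q_{kT}^{-1}v).
\end{split}
\]
The $k$-th term of the last sum tends to $0$, by \eqref{e:sparse} and dominated convergence, as $\bbE\,\#V_1<\infty$. Letting $m\to\infty$ gives
\[
 \inf_na_n(K)/n\le h_\mu(B_K)+(H(q_T)+1)/T.
\]
Finally $H(q_T)=O(\log T)$, because $Q$ has polynomial growth and $\bbE|q_T|=O(T)$.
\end{proof}

\subsection{Proof of the Factor Theorem}
Let $\theta:\Omega\to C$ be an equivariant quotient, and let $\calA\subset L^\infty(\Omega,\nu)$ be the algebra of functions that factor through $\theta$. It is $W$-invariant and closed under bounded convergence in measure.

For $g\in G$, let $\eta^g$ be $\eta$ with its value at the origin replaced by $g$. On each set $\{\eta(0)=g'\}$ the map $\eta\mapsto\eta^g$ agrees with an element of $W$. So it pulls null sets back to null sets. For the same reason the right action of $\bigoplus G$ on $\Omega$ is non-singular, and $\eta(0)$ takes every value with positive probability.

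\medskip
\noindent\textit{Step 1. If $F\in\calA$, then for almost every $\xi$ the function $\eta\mapsto F(\xi^{\eta(0)})$ belongs to $\calA$.}

Put $F_g(\eta)=F(\eta^g)$. Fix a path, with limit $\xi$, along which \eqref{e:zoom} holds for every $F_g$ and $j_n=w_n^{-1}0\to\infty$. For large $n$ define $\tau_n\in W$ by
\[
 (\tau_n\eta)(0)=\eta(j_n),\qquad(\tau_n\eta)(j_n)=c(w_n,0)^{-1}\eta(0),
\]
leaving the other coordinates alone. By \eqref{e:sparse}, the $\nu$-measure of $\{\eta(j_n)=e\}$ tends to $1$. On this set $\tau_n\eta$ agrees with $\eta^e$ off $j_n$, so
\[
 w_n\tau_n\eta=(w_n\eta^e)^{\eta(0)},\qquad F(w_n\tau_n\eta)=F_{\eta(0)}(w_n\eta^e).
\]
The law of $\eta^e$ is absolutely continuous with respect to $\nu$. Hence $F_g(w_n\eta^e)\to F_g(\xi)$ in measure for each $g$. It follows that the functions $F\circ(w_n\tau_n)\in\calA$ converge in measure to $\eta\mapsto F_{\eta(0)}(\xi)$.

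\medskip
\noindent\textit{Step 2. There is $K\le G$ such that $B_K\le C$ and $\theta$ is invariant under the right action of $\bigoplus K$.}

Consider the functions $\phi\in\ell^\infty(G)$ for which $\eta\mapsto\phi(\eta(0))$ is in $\calA$. They form a left-invariant von Neumann subalgebra, which must be $\ell^\infty(G/K)$ for some subgroup $K$. By translation, $\calA$ contains the bounded functions of $\eta(i)K$ for every $i$. So $B_K\le C$.

By Step 1, each $F\in\calA$ satisfies $F(\xi^{gk})=F(\xi^g)$ for all $g\in G$, $k\in K$ and almost all $\xi$. Taking $g=\xi(0)$ shows that $F$ is invariant under right multiplication by $K$ at the origin. By translation the same holds at every site.

\medskip
\noindent\textit{Step 3. $C=B_K$.}

Restrict to a conull set, invariant under $W$ and $\bigoplus K$, on which $\theta$ is exactly $W$-equivariant and $\bigoplus K$-invariant. Suppose that $q(w)=q(w')$ and $w\bar\eta=w'\bar\eta$. Then $w\eta$ and $w'\eta$ agree off a finite set, and they agree modulo $K$ everywhere. So $\theta(w\eta)=\theta(w'\eta)$.

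With $\eta=\xi_n$, this shows that $\theta(\xi)$ is a function of $(\eta,q_n,\bar\xi)$. Therefore
\[
 n\,h_\mu(C)=I(X_1^n;\theta(\xi))\le a_n(K).
\]
Proposition~\ref{P:formula} gives $h_\mu(C)\le h_\mu(B_K)$, and strict monotonicity gives $C=B_K$.

\medskip
Clearly $K\le K'$ implies $B_{K'}\le B_K$. Conversely, if $B_{K'}\le B_K$, then the event $\{\eta(0)\in K'\}$ is invariant under right multiplication by $K$ at the origin, so $K\le K'$. This proves Theorem~\ref{T:factor}.\qed

\section{Proof of Theorem~\ref{T:intervals}}

The lamp groups are supplied by the next result, which is proved in Section~\ref{S:groups}.

\begin{theorem}[Prescribed intermediate subgroups]\label{T:groups}
Let $S$ be a countable join-semilattice with a least and a largest element. Let $A$ be a finitely generated group with an $S$-valuation $\delta$. Then $\delta$ extends to a valuation on a group $G\ge A$ such that:
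\begin{enumerate}
\item $G$ is perfect and is generated by finitely many involutions;
\item $J\mapsto\delta^{-1}(J)$ is an isomorphism from $\Id(S)$ onto the lattice of subgroups of $G$ containing $\Lambda=\delta^{-1}(0)$.
\end{enumerate}
\end{theorem}

Condition (1) lets us pass to $\Gamma$, by a variant of the commutator trick of \cite{NN}.

\begin{lemma}\label{L:two}
If $G$ is perfect and generated by involutions $g_1,\dots,g_k$, then $W(G)$ is generated by two elements.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis and $x$ the translation by $e_1$. Let $\varphi$ be the product of the lamps $g_j$ at the sites $(j,j,j)$, $1\le j\le k$, and of the three transpositions $(e_r\ \,2e_r)$. This is an involution commuting with $y$, which has order $3$. So $W'=\langle x,y\varphi\rangle$ contains $\varphi$ and $Q$.

The support of $\varphi$ meets its translate by $2e_1-2e_2$ only in the point $2e_1$. Hence the commutator of $\varphi$ with the corresponding conjugate is a $3$-cycle on $\{e_1,2e_1,2e_1-e_2\}$. Every pair of neighbouring sites lies in the support of a $Q$-conjugate of this cycle. A transitive group generated by $3$-cycles is the finitary alternating group, so $W'$ contains that group.

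We can now conjugate $\varphi$ within $W'$ so as to move its support to any position. Take two such conjugates whose supports meet only at the origin, where they carry $g_i$ and $g_j$. Their commutator is the lamp $[g_i,g_j]$ at the origin. The same conjugates show that the lamps at the origin lying in $W'$ form a normal subgroup of $G$. This subgroup contains $[G,G]=G$. So $W'$ contains $\bigoplus G$, and then also the odd permutation part of $\varphi$. Thus $W'=W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:intervals}]
Let $L$ be a countable dually algebraic lattice whose least element is co-compact. Then $L$ is anti-isomorphic to $\Id(S)$ with $S$ as in Theorem~\ref{T:groups}. Let $G$ and $\Lambda$ be given by that theorem, for any choice of $A$. Lemma~\ref{L:two} provides a surjection $\rho:\Gamma\to W(G)$. The measure $\rho_*\mu$ is generating. It is admissible because $\|\rho(\gamma)\|=O(|\gamma|)$, and because a finite first moment implies finite entropy. Theorem~\ref{T:factor} now gives
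\[
 \Quot(B_\Lambda)\cong L .
\]

Given any countable dually algebraic lattice, adjoin a new least element. The result is dually algebraic, and the new element is co-compact. The original lattice is an interval in it, hence an interval in $\Bnd(\Gamma,\mu)$. With Proposition~\ref{P:necessary} this proves (1).

For (2), let $A$ be any finitely generated group, and put $\delta=\max S$ on $A\setminus\{e\}$. Then $A\cap\Lambda$ is trivial. A non-trivial lamp from $A$ at the origin moves the positive measure set $\{\eta(0)\in\Lambda\}$ off itself. So $A$ embeds in the quotient of $\Gamma$ by the kernel of its action on $B_\Lambda$. There are continuum many isomorphism types of $A$, and only countably many embed in a given countable group. We therefore obtain continuum many boundaries.
\end{proof}

\section{Proof of Theorem~\ref{T:entropy}}

\subsection{Continuity in the measure}

\begin{lemma}\label{L:continuity}
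Fix $K\le G$ and a finite set $E\subset W(G)$. The function $\mu\mapsto h_\mu(B_K)$ is continuous on the set of probability measures on $E$ that give mass at least $1/24$ to each unit translation.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:green}, $\bbP(\xi(i)\ne c(w_n,i))=O(n^{-1/6})$ uniformly in $\mu$. So for finite $J\subset\bbZ^3$ the law of $(X_1,\xi|_J)$ depends continuously on $\mu$ in total variation. Now $h_\mu(B_K)$ is the supremum of $I(X_1;F(\bar\xi|_J))$ over finite $J$ and finitely valued $F$. Hence it is lower semicontinuous.

Fix $n$. For $w,w'\in E^n$ with $q(w)=q(w')$, whether $w\bar\eta=w'\bar\eta$ is decided by a fixed finite set of coordinates of $\eta$. So $a_n(K)$ is continuous in $\mu$. Upper semicontinuity follows from Proposition~\ref{P:formula}.
\end{proof}

\subsection{Choice of the lamp group}
Call $v:L\to\bbR$ a \textit{group function} if $v(a)=\log[A:A_a]$ for subgroups $A_a$ of a finite group $A$, with $A_0=A$ and $A_{a\vee b}=A_a\cap A_b$. Chan and Yeung \cite{CY} observed that positive multiples of group functions are dense in $\calE(L)$. Indeed, we may assume that the $Y_a$ have a rational joint law, and view them as partitions of an $n$-point set with $n$ large. Let $A=\Sym(n)$, and let $A_a$ be the subgroup preserving every cell of $Y_a$. Then $\log[A:A_a]=nH(Y_a)+O(\log n)$.

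Put $d=\#L-1$. Since $f$ is an interior point, we can write
\[
 f=t_1v_1+\dots+t_dv_d,\qquad t_j>0,
\]
where the $v_j$ are group functions forming a basis of $\bbR^{L\setminus\{0\}}$. Let $A^{(j)}$ be the $N$-th power of the group that defines $v_j$, with $N$ to be chosen. Let $A=\prod_jA^{(j)}$, with the product subgroups $A_a$.

Let $S$ be $L$ with the order reversed. For $g\in A$ let $\delta(g)$ be the largest $a\in L$ with $g\in A_a$. This is an $S$-valuation. Theorem~\ref{T:groups} gives $G\ge A$ in which the subgroups containing $\Lambda$ are indexed as $G_a$, $a\in L$, with $G_a\cap A=A_a$. Write $B_a=B_{G_a}$. For every admissible generating measure on $W(G)$, the map $a\mapsto B_a$ is an isomorphism from $L$ onto $\Quot(B_\Lambda)$.

\subsection{Choice of the measure}
For $s\in[0,1]^d$ define a symmetric admissible measure $\mu_s$ on $W(G)$, with $d+7$ types of step:
\begin{itemize}
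\item each of the six unit translations, with probability $1/12$;
\item a uniformly random lamp from $A^{(j)}$ at the origin, with probability $s_j/2d$, for $1\le j\le d$;
\item the identity, with the remaining probability.
\end{itemize}
Let $r_n(s_j)$ be the expected number of sites at which an $A^{(j)}$-step is made by time $n$. It is subadditive in $n$ and does not depend on $N$. Put $r=\lim r_n/n=\inf r_n/n$. Then $r(0)=0$, and $r(1)>0$ by transience.

For $\mu_s$ all lamps lie in $A$. Condition on $\eta$ and on the types of the first $n$ steps. Then $q_n$ is fixed and the lamps $c(w_n,i)$ are independent. Each is uniform on the product of those $A^{(j)}$ that were used at the site $i$. The conditional entropy of $w_n\eta$ modulo $G_a$ is therefore $N\sum_jr_n(s_j)v_j(a)$. The types have entropy at most $n\log(d+7)$. So Proposition~\ref{P:formula} gives
\[
 0\le h_{\mu_s}(B_a)-N\sum_jr(s_j)v_j(a)\le\log(d+7).
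\]
In the basis $(v_j)$, the function $a\mapsto h_{\mu_s}(B_a)$ thus has coordinates $Nr(s_j)+O(1)$, uniformly in $N$ and $s$.

Put $\lambda=Nr(1)/(2\max_jt_j)$. Fix $N$ so large that $\lambda\ge1$ and, for every $j$, the $j$-th coordinate of
\[
 a\mapsto h_{\mu_s}(B_a)-\lambda f(a)
\]
is negative on the face $s_j=0$ and positive on the face $s_j=1$.

Take a surjection $\rho:\Gamma\to W(G)$ and a symmetric, finitely supported, generating measure $m$ on $\Gamma$. By Lemma~\ref{L:continuity} and compactness, the sign conditions persist for $(1-\epsilon)\mu_s+\epsilon\rho_*m$ when $\epsilon>0$ is small. The Poincar\'e--Miranda theorem says that a continuous map $[0,1]^d\to\bbR^d$ satisfying these sign conditions has a zero. So for some $s$ this generating measure gives $B_a$ the entropy $\lambda f(a)$, for all $a$.

Lift $\mu_s$ to a symmetric finitely supported measure $\tilde\mu_s$ on $\Gamma$, and put
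\[
 \mu=(1-\lambda^{-1})\,\delta_e+\lambda^{-1}\big((1-\epsilon)\tilde\mu_s+\epsilon m\big),
\]
where $\delta_e$ is the point mass at the identity. Making the walk lazy in this way preserves its boundaries and divides their entropies by $\lambda$. This proves Theorem~\ref{T:entropy}.\qed

\section{Proof of Theorem~\ref{T:whole}}

We need to turn a boundary into a Poisson boundary. The following auxiliary lemma adapts the construction of Liouville measures by Kaimanovich--Vershik \cite{KV} and Rosenblatt \cite{Ro}. Norms of measures are total variation norms.

\begin{lemma}\label{L:poisson}
Let $\mu$ be a generating measure on a countable amenable group $\Gamma$, and $(B,\nu)$ a $\mu$-boundary. There are a generating measure $\mu'$ and a probability measure $\nu'\sim\nu$ such that $(B,\nu')$ is the Poisson boundary of $\mu'$.
\end{lemma}

\begin{proof}
We first show that, given $\epsilon>0$, a probability measure $\sigma\ll\nu$, and finitely many $p\in\ell^1(\Gamma)$, some probability measure $\lambda$ on $\Gamma$ satisfies
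\begin{equation}\label{e:lambda}
 \|p*\lambda\|\le\|p*\nu\|+\epsilon,\qquad\|\lambda*\sigma-\nu\|\le\epsilon .
\end{equation}
For $\omega=\psi\nu$ with $\psi\in L^1(\nu)$, put $(R_n\omega)(g)=\bbE[\psi(\xi)\mathbf 1_{w_n=g}]$. The operator $R_n$ is positive and preserves mass. The measure $R_n\omega*\nu$ is the law of $\xi$ weighted by $\bbE[\psi(\xi)\mid X_1^n]$, so it tends to $\omega$ in norm. For a F{\o}lner set $\Phi$ put
\[
 R\omega=\frac1{\#\Phi}\sum_{\gamma\in\Phi}\gamma R_n(\gamma^{-1}\omega).
\]
Then $\|gR\nu-R(g\nu)\|\le\#(g\Phi\triangle\Phi)/\#\Phi$. So for suitable $\Phi$ we have $\|p*R\nu\|\le\|p*\nu\|+\epsilon$, whatever $n$ is. Next take $n$ so large that $\|R\nu*\nu-\nu\|\le\epsilon/2$.

If $\sigma=\psi\nu$, then $\mu^{*k}*\sigma$ is the law of $\xi$ weighted by $\psi(\xi_k)$. By the ergodic theorem its Ces\`aro averages tend to $\nu$ in norm. Hence $\lambda=R\nu*\frac1N\sum_{k<N}\mu^{*k}$ satisfies \eqref{e:lambda} for large $N$.

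We take $\mu'=\sum_{k\ge0}2^{-k-1}\lambda_k$ with $\lambda_0=\mu$, and say that a step drawn from $\lambda_k$ has level $k$. Let $\alpha_k$ be the law of the product of the steps preceding the first step of level $\ge k$. It depends only on $\lambda_0,\dots,\lambda_{k-1}$. Put $\nu_k=\alpha_k*\nu$, and fix a dense sequence $(p_i)$ in $\ell^1(\Gamma)$. For $k\ge1$ choose $\lambda_k$ by \eqref{e:lambda}, with $\epsilon=2^{-k}$, $\sigma=\nu_k$, and the functions $p_i*\alpha_j$ for $i,j\le k$. Since
\[
 \alpha_{k+1}=\sum_{m\ge0}2^{-m-1}\alpha_k*(\lambda_k*\alpha_k)^{*m},
\]
we get $\|\nu_{k+1}-\nu_k\|\le\sum_m2^{-m-1}m\,2^{-k}=2^{-k}$. So $\nu_k$ converges in norm to some $\nu'\ll\nu$. Passing to the limit in
\[
 \nu_k=2^{-k}\nu+\sum_{j<k}2^{-j-1}\lambda_j*\nu_k
\]
gives $\nu'=\mu'*\nu'$. Thus $\nu'$ is quasi-invariant, and $\nu'\sim\nu$ by ergodicity.

Let $u$ be a bounded $\mu'$-harmonic function. Stopping at the first step of level $\ge k$ gives, for $i\le k$,
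\[
 |\langle p_i,u\rangle|=\Big|\sum_{j\ge k}2^{k-j-1}\langle p_i*\alpha_k*\lambda_j,u\rangle\Big|
 \le\|u\|_\infty\big(\|p_i*\nu_k\|+2^{-k}\big).
\]
Hence $|\langle p,u\rangle|\le\|u\|_\infty\|p*\nu'\|$ for all $p\in\ell^1(\Gamma)$. By the Hahn--Banach theorem, $u(g)=\int F\dd g\nu'$ for some $F\in L^\infty(B,\nu')$. So the Poisson transform of $(B,\nu')$ is onto. It is also isometric, because \eqref{e:zoom} gives $\int F\dd w_n\nu'\to F(\xi)$ along almost every path of the $\mu$-walk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:whole}]
Repnitski\u{\i} and T\r{u}ma \cite{RT} proved that every algebraic lattice with countably many compact elements is an interval in the subgroup lattice of a countable locally finite group. So the given lattice is anti-isomorphic to the lattice of subgroups between some $K$ and some countable locally finite $G$.

The group $\Gamma=W(G)$ has a locally finite normal subgroup with quotient $Q$, so it is amenable. It carries admissible measures of full support. For such a measure, Theorem~\ref{T:factor} identifies the given lattice with $\Quot(B_K)$. The lattice of quotients depends only on the measure class, so Lemma~\ref{L:poisson} finishes the proof.
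\end{proof}

\section{Groups with prescribed intermediate subgroups}\label{S:groups}

This section proves Theorem~\ref{T:groups}.

\subsection{Extending a valuation}

\begin{lemma}\label{L:hnn}
Let $\delta$ be an $S$-valuation on a countable group $G$, and let $g,g'\in G\setminus\{e\}$ satisfy $\delta(g')\le\delta(g)$. Then $\delta$ extends to a valuation on a larger countable group, containing elements $s,t$ with $\delta(s)=\delta(t)=0$, such that
\[
 g'\in\langle g,s,t\rangle,\qquad\delta(xsx')=\delta(x)\vee\delta(x')\quad(x,x'\in G).
\]
\end{lemma}

\begin{proof}
Let $G'=G*\langle s\rangle$ with $s$ of infinite order. Extend $\delta$ to $G'$ as the join of its values on the $G$-syllables of the normal form. This is a valuation. Put $a=\delta(g)$ and
\[
 u=gsgs,\qquad v=g's\,u .
\]
These elements have infinite order, and $\delta(u^k)=\delta(v^k)=a$ for $k\ne0$.

We claim that every left coset of $\langle u\rangle$ or $\langle v\rangle$ has an element of least valuation. Let $x\ne x'$ lie in one coset. Then $x^{-1}x'$ has at least two syllables equal to $g^{\pm1}$. A product of two normal forms has at most one syllable that comes from neither factor. So $\delta(x)\ge a$ or $\delta(x')\ge a$. The function $\delta\vee a$ is constant on the coset. Hence $\delta$ takes this constant value on the coset with at most one exception, where it is smaller. This proves the claim.

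Choose coset representatives of least valuation, with $e$ representing the two subgroups, and form
\[
 G''=\langle G',t\mid tut^{-1}=v\rangle .
\]
By the normal form theorem \cite[IV.2]{LS}, each element of $G''$ is uniquely of the form $r_1t^{\epsilon_1}\cdots r_nt^{\epsilon_n}p$. Here $p\in G'$, no subword $t^\epsilon et^{-\epsilon}$ occurs, and $r_k$ is a representative modulo $\langle v\rangle$ if $\epsilon_k=1$ and modulo $\langle u\rangle$ if $\epsilon_k=-1$. Give this element the value $\delta(r_1)\vee\dots\vee\delta(r_n)\vee\delta(p)$.

Right multiplication by $t$ does not increase this value. Indeed, write $p=rv^k$ with $r$ a representative. Then $pt=rtu^k$ and $\delta(r)\le\delta(p)$, whence $\delta(u^k)=\delta(v^k)\le\delta(p)$. If $r=e$ and $\epsilon_n=-1$, two stable letters cancel and the last coefficient becomes $r_nu^k$, which does not increase the value either. The case of $t^{-1}$ is symmetric.

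It follows that for each $b\in S$ the set $\{\delta\le b\}$ is the subgroup generated by $t$ and $\{x\in G':\delta(x)\le b\}$. So $\delta$ is a valuation on $G''$. Finally $g'=tut^{-1}u^{-1}s^{-1}$.
\end{proof}

Start with $A\times\bigoplus_S\bbZ/2$, where the value of $(g,z)$ is the join of $\delta(g)$ and the support of $z$. This valuation is onto $S$. Apply Lemma~\ref{L:hnn} countably many times, so that every eligible pair from every stage is eventually treated. Let $G_\infty$ be the union and $\Lambda_\infty=\delta^{-1}(0)$. Then:
\begin{itemize}
\item[(a)] if $\delta(g')\le\delta(g)$, then $g'\in\langle\Lambda_\infty,g\rangle$;
\item[(b)] for all $x,x'$ there is $s\in\Lambda_\infty$ with $\delta(xsx')=\delta(x)\vee\delta(x')$.
\end{itemize}
Let $\Lambda_\infty\le K\le G_\infty$. By (a) and (b), $J=\delta(K)$ is an ideal and $K=\delta^{-1}(J)$. Taking $x'=x^{-1}$ in (b) shows that $K$ is its own normalizer. Also $G_\infty=\langle\Lambda_\infty,g_1\rangle$ whenever $\delta(g_1)=\max S$.

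\subsection{Finite generation}
Let $\mathbf G$ be the subgroup of $G_\infty^{\bbZ}\rtimes\Sym(\bbZ)$ consisting of the elements with all but finitely many coordinates in $\Lambda_\infty$. Define a valuation $\delta$ on $\mathbf G$ as the join of the values of the coordinates, and identify $G_\infty$ with coordinate $0$. The group $\mathbf G$ acts on the set $\Xi$ of maps $\bbZ\to G_\infty/\Lambda_\infty$ that take the trivial coset at all but finitely many points. The stabilizer of the constant map $o$ is $\delta^{-1}(0)$.

Let $(z_k)$ list each element of $\Lambda_\infty$ infinitely often. Let $z\in\mathbf G$ have $z_k$ in coordinate $2^k$ and $e$ elsewhere. Let $E$ consist of $z$, the shift, the transposition $(0\ 1)$, the element $g_1$, and a finite generating set of $A$.

Take a copy of $\Alt(5)$ acting freely on $\bbZ$. We claim that its normal closure is all of $\mathbf G$. The closure contains $\Sym(\bbZ)$, because proper normal subgroups of $\Sym(\bbZ)$ are finitary \cite{SU}. It contains $\Lambda_\infty^{\bbZ}$, because each element of that group is the commutator of another with the shift. It then meets $G_\infty$ in a normal subgroup containing $\Lambda_\infty$. Such a subgroup is self-normalizing, so it is $G_\infty$. This proves the claim.

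Hence $E$ lies in a subgroup $G\le\mathbf G$ generated by finitely many conjugates of $\Alt(5)$. This group contains $A$ and satisfies (1).

To prove (2), let $\FSym(\bbZ)$ be the group of finitary permutations, and put
\[
 \widehat G=\Big(\bigoplus_{\bbZ}G_\infty\Big)\rtimes\FSym(\bbZ).
\]
For large $k$, the conjugate of $z$ that shifts coordinate $2^k$ to $0$ acts as $z_k$ on any given finite subset of $\Xi$. So the closure of $\langle E\rangle$ in the topology of pointwise convergence on $\Xi$ contains the action of $\Lambda_\infty$, and hence that of $\widehat G$. Therefore $G$ is transitive on $\Xi$, and every $G$-invariant equivalence relation on $\Xi$ is $\widehat G$-invariant.

The class of $o$ under such a relation is the orbit of a subgroup $K'\rtimes\FSym(\bbZ)$ of $\widehat G$ with $K'\ge\bigoplus\Lambda_\infty$. The intersection $K$ of $K'$ with coordinate $0$ is normal in the projection of $K'$ to that coordinate. Since $K$ is self-normalizing, the two coincide, and $K'=\bigoplus K$. So the class of $o$ consists of the maps with values in $K/\Lambda_\infty$, where $K=G_\infty\cap\delta^{-1}(J)$ for an ideal $J$. The elements of $G$ that send $o$ into this class are exactly those in $\delta^{-1}(J)$.

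Subgroups of $G$ containing the stabilizer of $o$ correspond to invariant equivalence relations. So they are precisely the groups $G\cap\delta^{-1}(J)$. By transitivity $\delta(G)=S$, so inclusions between these groups match inclusions between ideals. This proves Theorem~\ref{T:groups}.\qed

\end{document}
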